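\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{intrographs}{Theorem \ref{main_graphs}}
\newtheorem*{introorder}{Theorem \ref{main_order}}
\newtheorem*{introstar}{Theorem \ref{main_star}}
\newtheorem*{introsparse}{Theorem \ref{main_sparse}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\stc}{sc}
\DeclareMathOperator{\core}{Core}
\newcommand{\reach}{\mathcal{R}}

\title{On the state complexity of finitely generated submonoids of free monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

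\begin{abstract}
We show that, for each fixed $k\geq 2$, the minimal automaton of a submonoid of a free monoid generated by $k$ words of length at most $n$ has $\Theta(n^{\max\{2,k-1\}})$ states in the worst case. This solves the state complexity version of the noncommutative Frobenius problem of Kao, Shallit and Xu for any fixed number of words; they treated the case of two words. The proof rests on a description of the subsets reachable in a graph whose edges are labelled by words. The same description determines, up to a constant factor in the exponent, the cost of determinising an automaton with given numbers of states and transitions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite directed graph whose edges are labelled by words, with some vertices declared initial. Subdividing its edges gives a nondeterministic automaton, and the subset construction \cite{rabin_scott} turns this into a deterministic one. The object of this article is the state set $\reach(\Gamma)$ of the latter. In general an automaton with $N$ states can give rise to $2^N$ subsets, all of them necessary \cite{meyer_fischer}. We are interested in what happens when the labels are long and the edges are few.

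Having few edges does not keep the individual subsets small, since a long edge can be occupied at many places at once. Our first result says that the subsets are nevertheless few. The exponent is governed by the first Betti number of $\core(\Gamma)$, the union of the closed directed paths of $\Gamma$.

\begin{intrographs}
If $\Gamma$ has $m$ edges and its labels have length at most $n$, then
\[
|\reach(\Gamma)|\leq 2^{18m}\cdot n^{\max\{2,\,\beta_1(\core(\Gamma))\}}.
\]
\end{intrographs}

The bound does not depend on the alphabet. When $\beta_1(\core(\Gamma))\geq 2$ the exponent cannot be lowered; see Example \ref{unary_cycles}.

Two ingredients of the proof come from earlier work. The use of a critical point to limit the ways of reading a word goes back to C\'esari and Vincent \cite{cesari_vincent} and Sch\"utzenberger \cite{schutzenberger}; see also \cite[Chapter 8]{lothaire}. The idea of bounding the number of highly periodic cycles by a Betti number, by assigning a long edge to each of them, is due to Linton \cite[Section 4.2]{linton}. Our main new step is Proposition \ref{periodic_case}: whatever has been read beforehand, the paths that survive a periodic stretch of the input enter it through at most $5m$ states. We give two applications.

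\subsection{Submonoids of free monoids}

The \emph{state complexity} $\stc(L)$ of a regular language $L$ is the number of states of its minimal complete deterministic automaton. If $c_1,\dots,c_k$ are positive integers with no common factor, then $\stc(\{a^{c_1},\dots,a^{c_k}\}^*)$ exceeds their Frobenius number by two. On this basis, Kao, Shallit and Xu \cite{kao} proposed the estimation of
\[
\stc(\{x_1,\dots,x_k\}^*)\qquad\text{and}\qquad \stc(x_1^*x_2^*\cdots x_k^*),
\]
for words $x_1,\dots,x_k$ of length at most $n$, as a noncommutative form of the Frobenius problem. The cases they single out include that of a unary alphabet, that of $k=2$ and that of an arbitrary fixed $k$.

They showed that the worst case is quadratic in $n$ in the first two of these. For general $k$ their upper bounds are exponential in $n$, as are the later bounds of Mika and Szyku\l{}a \cite{mika}. They also constructed $k$ words of length at most $k$ whose star has state complexity $2^{\Omega(k)}$. As far as we are aware, the order of growth in $n$ was not known for any $k\geq 3$. We determine it for all $k$.

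\begin{introorder}
Fix $k\geq 2$ and an alphabet with at least two letters. As $x_1,\dots,x_k$ range over the words of length at most $n$, the largest values of $\stc(\{x_1,\dots,x_k\}^*)$ and of $\stc(x_1^*\cdots x_k^*)$ are both
\[
\Theta\big(n^{\max\{2,\,k-1\}}\big).
\]
\end{introorder}

Thus the quadratic bound of the classical Frobenius problem survives for three words and fails for four. For submonoids we also find the dependence on $k$, up to an exponential factor.

\begin{introstar}
There is a universal constant $C$ such that, whenever $3\leq k\leq n$, every set $X$ of $k$ non-empty words of length at most $n$ satisfies
\[
\stc(X^*)\leq C^k\cdot (n/k)^{k-1}.
\]
For each fixed $k\geq 3$ there are such sets with $\stc(X^*)\geq (1-o(1))\cdot(n/k)^{k-1}$ as $n\to\infty$, and they can be taken to be binary suffix codes.
\end{introstar}

By contrast, the star of a prefix code has state complexity linear in its total length \cite{kao}.

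\subsection{Sparse automata}

Consider a nondeterministic automaton with $N$ states, $T$ transitions and one initial state. If it is connected, its first Betti number is $T-N+1$. Denote by $D(N,\beta)$ the largest state complexity of a language accepted by an automaton with one initial state, at most $N$ states and first Betti number at most $\beta$.

There are two familiar ways of making $D(N,\beta)$ large. Remembering the last $\beta-1$ letters of the input costs $2^{\beta-1}$ states. Counting modulo several primes at once costs their product, which can be as large as $\exp(\Theta(\sqrt{N\log N}))$; by a theorem of Chrobak \cite{chrobak}, nothing worse happens over one letter. We show that, over every alphabet, these two examples account for the whole cost of determinisation up to a constant power. For other approaches to parametrising this cost, see \cite{baburin}.

\begin{introsparse}
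Uniformly for $N\geq 2$ and $1\leq\beta\leq N$, we have
\[
\log D(N,\beta)=\Theta\Big(\min\big\{\beta\log N,\ \beta+\sqrt{N\log N}\big\}\Big).
\]
Moreover, $D(N,\beta)\leq 2^{72\beta}\cdot N^{\max\{2,\beta\}+1}$.
\end{introsparse}

In particular, a connected automaton with $N+O(1)$ transitions determinises with polynomial blow-up, and one with $N+o(N)$ transitions with subexponential blow-up.

\subsection{Organisation of the paper}

Section \ref{words_section} collects the facts about periods that we need, and Section \ref{graphs_section} sets up labelled graphs. In Section \ref{periodic_section} we count the subsets visited while a periodic word is read. Section \ref{structure_section} reduces arbitrary input to this situation and proves Theorem \ref{main_graphs}. Theorems \ref{main_order} and \ref{main_star} are proved in Section \ref{monoid_section}. Section \ref{sparse_section} contains the proof of Theorem \ref{main_sparse} and an algorithmic consequence.

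\section{Periods of words}
\label{words_section}

\subsection{Periods and primitive words}

Let $\Sigma$ be a finite alphabet. The letters of $u\in\Sigma^*$ are $u[0],\dots,u[|u|-1]$. We write $u[i:j]=u[i]\cdots u[j-1]$, with $u[:j]=u[0:j]$ and $u[i:]=u[i:|u|]$. A \emph{subword} is always a contiguous one. The \emph{positions} of $u$ are the integers $0\leq t\leq |u|$, and position $t$ lies between $u[:t]$ and $u[t:]$.

An integer $q\geq 1$ is a \emph{period} of $u$ if $u[j]=u[j+q]$ whenever both sides are defined, and $\per(u)$ is the least one. The \emph{conjugates} of $w$ are the words $w[i:]\,w[:i]$. A non-empty word is \emph{primitive} if it is not a proper power.

We use the following standard facts \cite{lothaire}. Every non-empty word is a power of a unique primitive word. A primitive word $w$ has $|w|$ distinct conjugates, all primitive. The least of them, for a fixed lexicographic order, is called a \emph{Lyndon word}. No non-empty proper prefix of a Lyndon word is also a suffix of it.

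\begin{theorem}[Fine and Wilf \cite{fine_wilf}]
\label{fine_wilf}
A word of length at least $q+q'$ which has periods $q$ and $q'$ also has period $\gcd(q,q')$.
\end{theorem}

\begin{lemma}
\label{unique_root}
For each word $x$ there is at most one Lyndon word $w$ such that $|x|\geq 2|w|$ and $x$ is a subword of $w^{\omega}=www\cdots$.
\end{lemma}

\begin{proof}
Let $w$ be such a word. By Theorem \ref{fine_wilf}, $\per(x)$ divides $|w|$. As $x[:|w|]$ is conjugate to $w$, it is primitive, so $|w|=\per(x)$. Hence $w$ is the Lyndon conjugate of $x[:\per(x)]$.
\end{proof}

\begin{lemma}
\label{cubes}
The primitive words whose cubes are prefixes of a word $x$ have total length at most $|x|$.
\end{lemma}

\begin{proof}
Let $v,v'$ be two such words, and suppose that $|v|<|v'|\leq 2|v|$. Then $v^3$ has periods $|v|$ and $|v'|$. By Theorem \ref{fine_wilf} and the primitivity of $v$, the integer $|v|$ divides $|v'|$. So $v'=v^2$, a contradiction. Thus the lengths at least double from each word to the next, and the largest is at most $|x|/3$.
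\end{proof}

\subsection{Local periods}

\begin{definition}
Let $c$ be a position of $u$. An integer $d\geq 1$ is a \emph{local period} of $u$ at $c$ if $u[j]=u[j+d]$ for every $j$ with $c-d\leq j<c$ for which both sides are defined.
\end{definition}

The critical factorisation theorem is due to C\'esari and Vincent \cite{cesari_vincent} and Duval \cite{duval}. We use it in the form proved in \cite{crochemore_perrin}.

\begin{theorem}
\label{critical}
Every non-empty word $u$ has a position $c<\per(u)$ at which the least local period is $\per(u)$.
\end{theorem}

In a periodic word, such a position can be written down.

\begin{lemma}
\label{lyndon_cut}
Let $w$ be a Lyndon word. If $u[:c]$ ends with $w$ and $u[c:]$ begins with $w$, then every local period of $u$ at $c$ is at least $|w|$.
\end{lemma}

\begin{proof}
A local period $d<|w|$ would make $w[:d]$ a suffix of $w$.
\end{proof}

\begin{definition}
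Let $0<i<|x|$ and let $c$ be a position of $u$. We say that $(x,i)$ \emph{fits} $(u,c)$ if $x[i+j]=u[c+j]$ for every $j\in\mathbb{Z}$ for which both sides are defined.
\end{definition}

So $x$ is laid over $u$, with position $i$ above position $c$, and it may overhang at either end.

\begin{lemma}
\label{spacing}
If $(x,i)$ and $(x,i')$ both fit $(u,c)$ and $i<i'$, then $i'-i$ is a local period of $u$ at $c$.
\end{lemma}

\begin{proof}
Put $d=i'-i$. Let $c-d\leq j<c$ be such that $u[j]$ and $u[j+d]$ are defined. The integer $s=i'+(j-c)=i+(j+d-c)$ satisfies $i\leq s<i'$, so $x[s]$ is defined. The two hypotheses give $u[j]=x[s]=u[j+d]$.
\end{proof}

\section{Labelled graphs}
\label{graphs_section}

A \emph{labelled graph} $\Gamma$ is a finite directed graph with at least one edge and no isolated vertices, together with a non-empty word $x_e$ for each edge $e$ and a set $V_0$ of \emph{initial vertices}. Loops and multiple edges are allowed, and all paths are directed. We write $\beta_1$ for the first Betti number of the underlying undirected graph, and $\core(\Gamma)$ for the union of the closed paths of $\Gamma$.

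Throughout Sections \ref{graphs_section}--\ref{structure_section}, $\Gamma$ is a labelled graph with $m$ edges and with labels of length at most $n$. It has at most $2m$ vertices.

Replace each edge $e$ by a path of $|x_e|$ \emph{transitions}, labelled by the successive letters of $x_e$. We obtain an automaton whose \emph{states} are the vertices of $\Gamma$ and the pairs $(e,i)$ with $0<i<|x_e|$. The state $(e,i)$ \emph{lies on} $e$ and has \emph{depth} $i$, while vertices have depth $0$. We say that $(e,i)$ fits $(u,c)$ if $(x_e,i)$ does.

A path in this automaton will be called a \emph{run}. A run that reads $u$ is in one state at each position of $u$. For a set of states $S$, let $\delta(S,u)$ be the set of last states of the runs that start in $S$ and read $u$.

\begin{definition}
Put $R(u)=\delta(V_0,u)$. The \emph{reachable subsets} of $\Gamma$ are the members of
\[
\reach(\Gamma)=\{R(u)\mid u\in\Sigma^*\}.
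\]
\end{definition}

Whichever states are declared final, the accepted language has state complexity at most $|\reach(\Gamma)|$.

A state $(e,i)$ has only one incoming and one outgoing transition. A run through it must therefore follow $e$, in both directions, until either the edge or the run ends. This gives the first part of the next lemma, and the second is immediate.

\begin{lemma}
\label{basic}
Let $t$ be a position of $u$.
\begin{enumerate}
\item\label{itm:fits} If a run reading $u$ is in the state $(e,i)$ at position $t$, then $(e,i)$ fits $(u,t)$.
\item\label{itm:cut} If every run from $V_0$ reading $u$ is in the set $T$ at position $t$, then $R(u)=\delta(S,u[t:])$ for some $S\subset T$, namely $S=R(u[:t])\cap T$.
\end{enumerate}
\end{lemma}

\section{Reading a periodic word}
\label{periodic_section}

In this section $w$ is a Lyndon word of length $q\leq n$. We bound the number of sets $\delta(S,z)$, where $S$ is fixed and $z$ ranges over the prefixes of $w^{\omega}$.

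\subsection{$w$-states}

\begin{definition}
A \emph{$w$-state} is either a vertex of $\Gamma$, or a state $(e,i)$ such that $x_e[:i]$ is a suffix of a power of $w$ and $x_e[i:]$ is a prefix of a power of $w$. Denote by $I_w$ the set of $w$-states. An edge $e$ is \emph{$w$-long} if $|x_e|\geq 2q$ and $x_e$ is a subword of $w^{\omega}$.
\end{definition}

\begin{lemma}
\label{few_states}
We have $|I_w|\leq 4mn/q$. All but at most $4m$ of the $w$-states lie on $w$-long edges.
\end{lemma}

\begin{proof}
Every $w$-state on an edge $e$ fits $(w^2,q)$. By Lemmas \ref{lyndon_cut} and \ref{spacing}, the depths of these states are at least $q$ apart. So there are at most $\lceil |x_e|/q\rceil\leq 2n/q$ of them. If $e$ carries a $w$-state and is not $w$-long, then $|x_e|<2q$ and $e$ carries at most two. Adding the vertices gives both bounds.
\end{proof}

Let $\Omega_w$ be the directed graph with vertex set $I_w$ and with an edge from $s$ to $s'$ whenever $s'\in\delta(\{s\},w)$. By a \emph{component} of a directed graph we mean a strongly connected component that contains a closed path of positive length. Its \emph{period} is the greatest common divisor of the lengths of its closed paths, and this is at most its number of vertices.

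\begin{definition}
A component of $\Omega_w$ is \emph{long} if it contains a state lying on a $w$-long edge. Denote by $h(w)$ the number of long components, and by $\pi(w)$ the least common multiple of their periods. If $h(w)=0$, then $\pi(w)=1$.
\end{definition}

\subsection{Long components}

The first part of the following proposition adapts the argument of \cite[Section 4.2]{linton} to nondeterministic labellings.

\begin{proposition}
\label{long_components}
Let $h=h(w)$.
\begin{enumerate}
\item\label{itm:betti} There are edges $e_1,\dots,e_h$ and closed paths $\gamma_1,\dots,\gamma_h$ of $\Gamma$ such that the label of each $\gamma_i$ is conjugate to a power of $w$, and $\gamma_i$ traverses $e_j$ if and only if $i=j$. In particular, $h\leq\beta_1(\core(\Gamma))$.
\item\label{itm:rose} If $\Gamma$ has only one vertex, then $h\leq q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_1,\dots,K_h$ be the long components. Choose a state $s_i\in K_i$ lying on a $w$-long edge $e_i$. There is a run $\rho_i$ from $s_i$ to itself that reads a positive power of $w$. Let $\gamma_i$ be the closed path that it traces in $\Gamma$, so that $\gamma_i$ traverses $e_i$.

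Repeat $\rho_i$ indefinitely in both directions, and call the states at the positions divisible by $q$ its \emph{checkpoints}. By Lemma \ref{basic}(\ref{itm:fits}), they are $w$-states. They form a closed path in $\Omega_w$ through $s_i$, so they all belong to $K_i$.

Suppose that $\gamma_i$ traverses a $w$-long edge $e$. The checkpoints met during one traversal are the states $(e,t)$ with $t$ in a certain residue class modulo $q$. There is at least one, as $|x_e|\geq 2q$. On the other hand, the conjugates of $w$ are distinct, so $x_e[:q]$ determines the depth of any $w$-state on $e$ modulo $q$. Hence every $w$-state on $e$ is a checkpoint and belongs to $K_i$. It follows that $\gamma_i$ does not traverse $e_j$ when $j\neq i$. The classes of $\gamma_1,\dots,\gamma_h$ in $H_1(\core(\Gamma);\mathbb{Q})$ are therefore linearly independent. This proves (\ref{itm:betti}).

Now suppose that $\Gamma$ has one vertex. Each $\rho_i$ visits it, say at position $t_i$. If $t_i\equiv t_j$ modulo $q$, we may follow $\rho_i$ up to position $t_i$ and then $\rho_j$ from position $t_j$. This gives a path in $\Omega_w$ from $K_i$ to $K_j$. By symmetry there is a path back, so $i=j$. Hence $h\leq q$.
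\end{proof}

\begin{lemma}
\label{period_bound}
We have $\pi(w)\leq 2^{6m}\cdot(n/q)^{h(w)}$.
\end{lemma}

\begin{proof}
We may assume that $h=h(w)\geq 1$. The periods of the long components have sum at most $|I_w|\leq 4mn/q$. Their product is thus at most $(4m/h)^h(n/q)^h$, and $(4m/h)^h\leq\exp(4m)\leq 2^{6m}$.
\end{proof}

\subsection{Counting subsets}

We need a classical result on powers of Boolean matrices.

\begin{theorem}[Schwarz \cite{schwarz}]
\label{boolean}
Let $A$ be the Boolean adjacency matrix of a directed graph with $d$ vertices, and let $P$ be the least common multiple of the periods of its components. Then $A^{j+P}=A^j$ for all $j\geq (d-1)^2+1$.
\end{theorem}

\begin{proposition}
\label{orbit}
For any set of states $S$, the number of distinct sets $\delta(S,z)$ with $z$ a prefix of $w^{\omega}$ is at most
\[
4n+q\cdot|I_w|^2+2^{4m}\cdot q\cdot\pi(w).
\]
\end{proposition}

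\begin{proof}
Put $\nu=\lceil n/q\rceil$ and let $A$ be the adjacency matrix of $\Omega_w$. Let $j\geq 2\nu$. By Lemma \ref{basic}(\ref{itm:fits}), a run reading $w^j$ is in a $w$-state at each position $iq$ with $\nu\leq i\leq j-\nu$. Hence $\delta(S,w^j)=\delta(S_j,w^{\nu})$, where $S_j$ is the set of ends of the paths of length $j-2\nu$ in $\Omega_w$ that start in $\delta(S,w^{\nu})\cap I_w$. So $\delta(S,w^j)$ depends on $j$ only through $A^{j-2\nu}$.

By Lemma \ref{few_states}, the components that are not long have at most $4m$ vertices in total. The product of their periods is therefore at most $2^{4m}$. By Theorem \ref{boolean}, the matrix $A$ has at most $|I_w|^2+2^{4m}\pi(w)$ distinct non-negative powers.

Thus there are at most $2\nu+|I_w|^2+2^{4m}\pi(w)$ sets $\delta(S,w^j)$ with $j\geq 0$. Each prefix of $w^{\omega}$ is a power of $w$ followed by one of $q$ words. Since $q\nu\leq 2n$, the bound follows.
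\end{proof}

\section{The structure of $\reach(\Gamma)$}
\label{structure_section}

Suppose that $R(u)$ contains a state which is not a vertex, and let $(e,\ell)$ be one of greatest depth. Since runs from $V_0$ start at vertices, $x_e[:\ell]$ is the suffix of $u$ of length $\ell$. We call this word the \emph{tail} of $u$. A tail is a non-empty prefix of a label, so at most $mn$ words occur as tails. A tail $p$ is \emph{periodic} if $|p|\geq 3\per(p)$, and \emph{aperiodic} otherwise.

In both cases we find a position at which all the surviving runs pass through a small set of states. The point is that this set does not depend on the earlier part of $u$.

\subsection{Aperiodic tails}

\begin{proposition}
\label{aperiodic_case}
If $p$ is an aperiodic tail, then there are at most $2^{6m}$ sets $R(u)$ such that $u$ has tail $p$.
\end{proposition}

\begin{proof}
Put $\ell=|p|$ and $q=\per(p)$. Let $c<q$ be a position of $p$ given by Theorem \ref{critical}. Let $T$ consist of the vertices of $\Gamma$, together with the states $(e,i)$ that fit $(p,c)$ and satisfy
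\[
i\leq c\qquad\text{or}\qquad |x_e|-i\leq \ell-c.
\]
By Lemma \ref{spacing}, the states on one edge that fit $(p,c)$ are at least $q$ apart. As $c<q$ and $\ell<3q$, at most one of them satisfies the first inequality and at most three satisfy the second. Hence $|T|\leq 6m$.

Let $u$ have tail $p$, and take a run from $V_0$ reading $u$. Suppose that it is in the state $(e,i)$ at position $|u|-\ell+c$. This state fits $(p,c)$. If both inequalities failed, then the run would end in the state $(e,i+\ell-c)$, whose depth exceeds $\ell$. This is impossible, so $(e,i)\in T$. By Lemma \ref{basic}(\ref{itm:cut}), $R(u)=\delta(S,p[c:])$ for some $S\subset T$.
\end{proof}

\subsection{Periodic tails}

Let $W$ be the set of Lyndon words that have a conjugate whose cube is a prefix of a label. By Lemma \ref{cubes},
\begin{equation}
\label{root_sum}
\sum_{w\in W}|w|\leq mn.
\end{equation}

\begin{definition}
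Let $w\in W$ have length $q$ and let $q\leq c<2q$. Let $y$ be the suffix of $w^3$ of length $c+q$. For each edge $e$, let $\sigma_e$ be the length of the longest suffix of $x_e$ that has period $q$. The \emph{entry set} $T(w,c)$ consists of:
\begin{enumerate}
\item the vertices of $\Gamma$;
\item\label{itm:young} the states $(e,i)$ with $i\leq c$ that fit $(y,c)$;
\item\label{itm:old} the states $(e,i)$ with $i=|x_e|-\sigma_e+c$.
\end{enumerate}
\end{definition}

By Lemmas \ref{lyndon_cut} and \ref{spacing}, each edge carries at most two states of type (\ref{itm:young}). It carries at most one of type (\ref{itm:old}). Hence $|T(w,c)|\leq 5m$.

\begin{proposition}
\label{periodic_case}
If $u$ has a periodic tail, then $R(u)=\delta(S,z)$, where $S$ is a subset of an entry set $T(w,c)$ and $z$ is a prefix of $w^{\omega}$.
\end{proposition}

\begin{proof}
Let $p$ be the tail of $u$ and put $q=\per(p)$. The word $p[:q]$ is primitive by the minimality of $q$, and its cube is a prefix of a label. So its Lyndon conjugate $w$ belongs to $W$.

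Let $r$ be the longest suffix of $u$ that has period $q$. Then $|r|\geq|p|\geq 3q$, and $r$ is a subword of $w^{\omega}$. Choose $c$ with $q\leq c<2q$ and $r[c:c+q]=w$. Then $z=r[c:]$ is a prefix of $w^{\omega}$, and $r[:c+q]$ is the word $y$ in the definition of $T(w,c)$. By Lemma \ref{basic}(\ref{itm:cut}), it suffices to show that every run from $V_0$ reading $u$ is in $T(w,c)$ at position $|u|-|r|+c$.

This is clear if the run is at a vertex, so suppose that it is in the state $(e,i)$. This state fits $(y,c)$. If $i\leq c$, it is of type (\ref{itm:young}).

Suppose that $i>c$. Then the run entered $e$ before the start of $r$. So $r$ is preceded in $u$ by a letter $a$, and this letter is read on the present traversal of $e$. The maximality of $r$ gives $a\neq r[q-1]$. The run must complete this traversal, for otherwise it would end at depth $i+|r|-c>|p|$. Hence $x_e$ ends with the word $a\,r[:j]$, where
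\[
j=c+|x_e|-i>q.
\]
Now $r[:j]$ has period $q$ and $a\,r[:j]$ does not. So $j=\sigma_e$, and the state is of type (\ref{itm:old}).
\end{proof}

\subsection{Bounding $|\reach(\Gamma)|$}

Put
\[
M(\Gamma)=\max\big(\{n^2\}\cup\{|w|^2\cdot\pi(w)\mid w\in W\}\big).
\]

\begin{theorem}
\label{technical}
We have $|\reach(\Gamma)|\leq 2^{12m}\cdot M(\Gamma)$.
\end{theorem}

\begin{proof}
At most $2^{2m}$ reachable subsets consist of vertices only. By Proposition \ref{aperiodic_case}, at most $2^{6m}mn$ come from words with an aperiodic tail.

We count the others with Propositions \ref{periodic_case} and \ref{orbit}. For a word $w\in W$ of length $q$, there are $q$ choices of $c$ and at most $2^{5m}$ choices of $S$. So $w$ accounts for at most
\begin{equation}
\label{contribution}
2^{5m}\cdot q\cdot\big(4n+q|I_w|^2+2^{4m}q\,\pi(w)\big)
\end{equation}
subsets. Put $B=2^{5m}(4+16m^2+2^{4m})$ and note that $B\leq 3\cdot 2^{9m}$.

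If there is no $w$-long edge, then $|I_w|\leq 4m$ and $\pi(w)=1$, so (\ref{contribution}) is at most $Bqn$. By (\ref{root_sum}), these words together account for at most $mBn^2$ subsets.

By Lemma \ref{unique_root}, at most $m$ words $w\in W$ have a $w$-long edge. Since $q|I_w|\leq 4mn$, each of them accounts for at most $B\cdot M(\Gamma)$ subsets. Altogether,
\[
|\reach(\Gamma)|\leq\big(2^{2m}+m2^{6m}+2mB\big)\cdot M(\Gamma)\leq(6m+1)\cdot2^{9m}\cdot M(\Gamma)\leq 2^{12m}\cdot M(\Gamma).\qedhere
\]
\end{proof}

By Lemma \ref{period_bound}, a word $w\in W$ of length $q$ satisfies
\begin{equation}
\label{weighted_period}
q^2\cdot\pi(w)\leq 2^{6m}\cdot n^{h(w)}q^{2-h(w)}\leq 2^{6m}\cdot n^{\max\{2,\,h(w)\}}.
\end{equation}
Combining this with Theorem \ref{technical} and Proposition \ref{long_components}(\ref{itm:betti}), we obtain our first main result.

\begin{theorem}
\label{main_graphs}
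If $\Gamma$ has $m$ edges and its labels have length at most $n$, then
\[
|\reach(\Gamma)|\leq 2^{18m}\cdot n^{\max\{2,\,\beta_1(\core(\Gamma))\}}.
\]
\end{theorem}

The exponent is attained by the standard unary example; see \cite{chrobak}.

\begin{example}
\label{unary_cycles}
Let $p_1,\dots,p_b$ be distinct primes with product $P$. Take disjoint cycles of lengths $p_1,\dots,p_b$, and an initial state with one transition into each cycle. Label every transition by $a$. With one suitable final state on each cycle, the automaton accepts $a^t$ exactly when $t\geq 1$ and some $p_i$ divides $t$.

This set of integers has period $P$. It does not have eventual period $P/p_i$: take a large $t$ that is $0$ modulo $p_i$ and $1$ modulo the other primes. So the language has state complexity at least $P$.

The automaton has $1+\sum_i p_i$ states and first Betti number $b$. It comes from a labelled graph with $2b$ edges whose core consists of $b$ loops. For fixed $b$, taking primes between $n/2$ and $n$ gives $P=\Omega(n^b)$.
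\end{example}

\section{Submonoids of free monoids}
\label{monoid_section}

Let $x_1,\dots,x_k$ be non-empty words of length at most $n$. The language $\{x_1,\dots,x_k\}^*$ is accepted by the labelled graph with one vertex, both initial and final, and a loop labelled $x_j$ for each $j$. The language $x_1^*\cdots x_k^*$ is accepted by the labelled graph with vertices $1,\dots,k$ and an edge labelled $x_j$ from $i$ to $j$ whenever $i\leq j$. Here $1$ is initial and every vertex is final.

Each of these graphs has at most $k^2$ edges and at most $k^2n$ states, and its core consists of $k$ loops. Theorem \ref{main_graphs} therefore gives the exponent $\max\{2,k\}$. We first lower $k$ to $k-1$, and then show that this is optimal.

\subsection{Upper bounds}

Recall that $\stc(L)$ is the number of distinct \emph{residuals} $u^{-1}L=\{v\mid uv\in L\}$.

\begin{lemma}
\label{all_powers}
Suppose that $x_j=y_j^{p_j}$ for each $j$, where $y_1,\dots,y_k$ all have the same length $q$. If $L$ is $\{x_1,\dots,x_k\}^*$ or $x_1^*\cdots x_k^*$, then $\stc(L)\leq 4k^4n^2$.
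\end{lemma}

\begin{proof}
Put $L_j=L$ in the first case, and $L_j=x_j^*\cdots x_k^*$ in the second. Put $L_{j,t}=(y_j^t)^{-1}L_j$. Since $x_jL_j\subset L_j$, we have $L_{j,t}\subset L_{j,t+p_j}$.

The language $L_j$ is accepted by an automaton with at most $k^2n$ states, and each of its residuals is the union of the languages accepted from some of these states. A strictly increasing chain of residuals therefore has at most $k^2n+1$ terms. So for each $j$ there are at most $p_j(k^2n+1)$ languages $L_{j,t}$, and $p_j\leq n/q$.

Let $Y=\{y_1,\dots,y_k\}$, so that $L\subset Y^*$. Suppose that $u^{-1}L\neq\emptyset$. Then $u=vz$, where $v\in Y^*$ and $z$ is one of the at most $kq$ proper prefixes of words in $Y$. We claim that, if $v$ is non-empty, then $v^{-1}L$ is one of the languages $L_{j,t}$.

Cut $v$ into blocks of length $q$ and write $v=v'y^t$, with $y\in Y$ and $t\geq 1$ as large as possible. Each $x_j$ consists of equal blocks, so any factorisation into the $x_j$ of a word beginning with $v$ has a cut at the end of $v'$. In the first case this gives $v^{-1}L=(y^t)^{-1}L$, as required.

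In the second case, let $i$ be least such that $v'\in x_1^*\cdots x_i^*$. Then $v^{-1}L=(y^t)^{-1}L_i$. The first factor after $v'$ is a power of $y$, so this residual equals $L_{j,t}$, where $j\geq i$ is least such that $y_j=y$. This proves the claim.

As $u^{-1}L=z^{-1}(v^{-1}L)$, we conclude that
\[
\stc(L)\leq 1+kq\cdot\Big(1+k\cdot\frac{n}{q}\cdot(k^2n+1)\Big)\leq 4k^4n^2.\qedhere
\]
\end{proof}

\begin{proposition}
\label{dichotomy}
Let $L$ be $\{x_1,\dots,x_k\}^*$ or $x_1^*\cdots x_k^*$, and let $\Gamma$ be the corresponding labelled graph. Either $\stc(L)\leq 4k^4n^2$, or $h(w)\leq k-1$ for all $w\in W$.
\end{proposition}

\begin{proof}
By Proposition \ref{long_components}(\ref{itm:betti}) we always have $h(w)\leq k$. Suppose that equality holds for some $w$. The edges $e_1,\dots,e_k$ of that proposition are distinct and lie in the core, so they are the $k$ loops. Each $\gamma_i$ then traverses $e_i$ and no other edge. Hence every $x_j$ has a positive power that is conjugate to a power of $w$. It follows that every $x_j$ is a power of a conjugate of $w$, and Lemma \ref{all_powers} applies.
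\end{proof}

\subsection{Lower bounds}

We use $k-1$ words as counters modulo distinct primes, and the remaining word to start all the counters at once. Moving between conjugates by inserting one extra letter is a device from the exponential example of \cite{kao}. Distinct conjugates raised to distinct prime exponents are used in \cite[Section 5.4]{linton}.

Let $k\geq 3$ and $r=k-1$. Let $p_1,\dots,p_r$ be distinct primes with product $P$, and put
\[
v_i=(a^i\,b\,a^{r-i})^{p_i}\quad(1\leq i\leq r),\qquad v_0=v_1a.
\]
For $0\leq i\leq r$, the word $v_i$ ends with $ba^{r-i}$. So no one of these $k$ words is a suffix of another; that is, they form a suffix code.

\begin{proposition}
\label{lower_bound}
The languages $\{v_0,v_1,\dots,v_r\}^*$ and $a^*v_1^*\cdots v_r^*$ both have state complexity at least $P$.
\end{proposition}

\begin{proof}
For $t\geq 1$ put $B_t=b(a^rb)^{t-1}$. If $p_i$ divides $t$, then $a^iB_ta^{r-i}$ is a power of $v_i$. For each of the two languages $L$, we find a word $u$ such that, for all $t\geq 1$ and $1\leq i\leq r$,
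\begin{equation}
\label{test}
uB_ta^{r-i}\in L\quad\Longleftrightarrow\quad p_i\mid t.
\end{equation}
This suffices. Indeed, if $1\leq t<t'\leq P$, then some $p_i$ does not divide $t'-t$. Choose $s\geq 0$ with $p_i\mid t+s$. The word $(a^rb)^sa^{r-i}$ then lies in $(uB_t)^{-1}L$ and not in $(uB_{t'})^{-1}L$.

\emph{The submonoid.} Take $u=a(B_Pa^{r+1})^{r-1}$. If $p_i\mid t$, then
\[
uB_ta^{r-i}=\big(aB_Pa^r\big)^{r-i}\cdot\Big(\prod_{j=1}^{i-1}a^jB_Pa^{r-j}\Big)\cdot a^iB_ta^{r-i}.
\]
This lies in $L$, since $aB_Pa^r=v_1^{P/p_1-1}v_0$.

Conversely, take a factorisation of $uB_ta^{r-i}$ into the words $v_j$. Each $v_j$ contains $b$, and none contains $ba^{r+1}b$. So some final sequence of factors $f_1,\dots,f_s$ contains exactly the last $t$ occurrences of $b$. The word ends with $ba^{r-i}$, so $f_s=v_i$. If $f_{l+1}=v_i$, then $f_{l+1}$ begins with $a^ib$. Consecutive occurrences of $b$ in $B_t$ are separated by $a^r$, so $f_l$ ends with $ba^{r-i}$, and $f_l=v_i$. By induction all these factors equal $v_i$, and $t=sp_i$.

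\emph{The product.} Take $u=a^r$. If $p_i\mid t$, then $uB_ta^{r-i}=a^{r-i}v_i^{t/p_i}\in L$. Conversely, suppose that $uB_ta^{r-i}=a^lf_1\cdots f_s$ with $f_1,\dots,f_s\in\{v_1,\dots,v_r\}$. The same induction shows that all these factors equal $v_i$, and again $t=sp_i$.
\end{proof}

The words $v_0,\dots,v_r$ have length at most $k\cdot\max_ip_i+1$. Fix $k$, and let $p_1,\dots,p_r$ be the $r$ largest primes not exceeding $(n-1)/k$. The prime number theorem gives
\begin{equation}
\label{prime_product}
P=(1-o(1))\cdot(n/k)^{k-1}\qquad\text{as }n\to\infty.
\end{equation}

\subsection{The main theorems}

\begin{theorem}
\label{main_order}
Fix $k\geq 2$ and an alphabet with at least two letters. As $x_1,\dots,x_k$ range over the words of length at most $n$, the largest values of $\stc(\{x_1,\dots,x_k\}^*)$ and of $\stc(x_1^*\cdots x_k^*)$ are both
\[
\Theta\big(n^{\max\{2,\,k-1\}}\big).
\]
\end{theorem}

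\begin{proof}
Empty words can be discarded without changing either language. The upper bound then follows from Proposition \ref{dichotomy}, Theorem \ref{technical} and (\ref{weighted_period}), with $m\leq k^2$.

For $k\geq 3$, the lower bound is given by Proposition \ref{lower_bound} and (\ref{prime_product}). For $k=2$, take $a^{n-1}$ and $a^n$, as in \cite{kao}. The two languages then coincide. For $n\geq 3$ the longest power of $a$ that they omit has length $n^2-3n+1$, so all shorter powers of $a$ have distinct residuals.
\end{proof}

\begin{theorem}
\label{main_star}
There is a universal constant $C$ such that, whenever $3\leq k\leq n$, every set $X$ of $k$ non-empty words of length at most $n$ satisfies
\[
\stc(X^*)\leq C^k\cdot (n/k)^{k-1}.
\]
For each fixed $k\geq 3$ there are such sets with $\stc(X^*)\geq (1-o(1))\cdot(n/k)^{k-1}$ as $n\to\infty$, and they can be taken to be binary suffix codes.
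\end{theorem}

\begin{proof}
The second statement follows from Proposition \ref{lower_bound} and (\ref{prime_product}).

For the first, let $\Gamma$ be the one-vertex graph accepting $X^*$, so that $m=k$. Note that $n^2\leq k^2(n/k)^{k-1}$. By Proposition \ref{dichotomy}, we may therefore assume that $h(w)\leq k-1$ for all $w\in W$.

Let $w\in W$, and put $q=|w|$ and $h=h(w)$. If $h\leq 2$, then $n^hq^{2-h}\leq n^2$. If $h>2$, we use the inequality $q\geq h$ of Proposition \ref{long_components}(\ref{itm:rose}) to get
\[
n^hq^{2-h}\leq h^2\cdot(k/h)^h\cdot(n/k)^h\leq k^2\cdot\exp(k)\cdot(n/k)^{k-1}.
\]
By (\ref{weighted_period}), we have $M(\Gamma)\leq 2^{6k}k^2\exp(k)(n/k)^{k-1}$. Now apply Theorem \ref{technical}.
\end{proof}

\section{Sparse automata}
\label{sparse_section}

In this section an \emph{NFA} has one initial state, any set of final states, and transitions labelled by single letters. We define $\delta$, $R(u)$ and $\reach$ for an NFA just as for a labelled graph.

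\subsection{Removing trees}

An NFA with small Betti number may still have many branching states, since trees can hang from it. These cost at most one factor of $N$.

\begin{lemma}
\label{pruning}
Let $\mathcal{A}$ be an NFA with at most $N$ states and with $\beta_1(\mathcal{A})\leq\beta$. Either $|\reach(\mathcal{A})|\leq 2N$, or there is a labelled graph $\Gamma$ with at most $4\beta$ edges, at most $N$ states and labels of length at most $N$, such that $|\reach(\mathcal{A})|\leq N\cdot|\reach(\Gamma)|$.
\end{lemma}

\begin{proof}
Removing the inaccessible states does not increase $\beta_1$, so we assume that there are none. Repeatedly delete a non-initial state that has exactly one incoming transition and no outgoing one. Let $\mathcal{B}$ be the NFA that remains. All its states are accessible, and no transition of $\mathcal{A}$ leads from a deleted state into $\mathcal{B}$.

Each deleted state $s$ has exactly one incoming transition in $\mathcal{A}$. So there is a unique run that starts in $\mathcal{B}$, leaves $\mathcal{B}$ immediately and ends at $s$. Let $z_s$ be its label.

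If $R(u)$ contains no deleted state, then $R(u)\in\reach(\mathcal{B})$. Otherwise, choose a deleted state $s\in R(u)$ with $|z_s|$ greatest, and write $u=u'z_s$. By this choice, every run from the initial state reading $u$ is in $\mathcal{B}$ at position $|u'|$. So $R(u)=\delta(S,z_s)$ for some $S\in\reach(\mathcal{B})$. There are at most $N-1$ deleted states, and hence $|\reach(\mathcal{A})|\leq N\cdot|\reach(\mathcal{B})|$.

Put $b=\beta_1(\mathcal{B})\leq\beta$. If $b=0$, then $\mathcal{B}$ is a single state and $|\reach(\mathcal{B})|\leq 2$. Suppose that $b\geq 1$. The indegrees of $\mathcal{B}$, each reduced by one, have sum $b-1$, and so do the outdegrees. Only the initial state can have indegree zero, so at most $b$ non-initial states have indegree two or more. Every state of outdegree zero is one of these, so at most $2b-1$ states have outdegree two or more.

Take as vertices the initial state and all states whose indegree or outdegree differs from one. There are at most $3b$ of them. Every state is accessible, so every cycle contains a vertex. Suppressing the other states gives a connected labelled graph $\Gamma$ whose subdivision is $\mathcal{B}$. It has at most $3b+(b-1)$ edges, and its labels have length at most $N$.
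\end{proof}

\subsection{The cost of determinisation}

Let $g(N)$ be the largest least common multiple of a collection of positive integers with sum at most $N$. Landau \cite{landau} proved that $\log g(N)=(1+o(1))\sqrt{N\log N}$.

\begin{theorem}
\label{main_sparse}
Uniformly for $N\geq 2$ and $1\leq\beta\leq N$, we have
\[
\log D(N,\beta)=\Theta\Big(\min\big\{\beta\log N,\ \beta+\sqrt{N\log N}\big\}\Big).
\]
Moreover, $D(N,\beta)\leq 2^{72\beta}\cdot N^{\max\{2,\beta\}+1}$.
\end{theorem}

\begin{proof}
The last statement follows from Lemma \ref{pruning} and Theorem \ref{main_graphs}. It gives $\log D(N,\beta)=O(\beta\log N)$.

If $\Gamma$ has at most $N$ states, then the periods of the components of each $\Omega_w$ have sum at most $N$. So $\pi(w)\leq g(N)$. Lemma \ref{pruning} and Theorem \ref{technical} now give
\[
D(N,\beta)\leq 2^{48\beta}\cdot N^3\cdot g(N),
\]
and hence $\log D(N,\beta)=O(\beta+\sqrt{N\log N})$.

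For the lower bound, it suffices to show that $\log D(N,\beta)$ is bounded below by constant multiples of both $\beta$ and $\min\{\beta\log N,\sqrt{N\log N}\}$. We always have $D(N,\beta)\geq 2$, so we may assume that $N$ is large.

For $\beta\geq 2$, consider the language $\{a,b\}^*a\{a,b\}^{\beta-2}$. Its usual NFA has $\beta$ states and $2\beta-1$ transitions, and so has first Betti number $\beta$. The words of length $\beta-1$ have distinct residuals. Hence $D(N,\beta)\geq 2^{\beta-1}$, which gives the first bound.

For the second, let $\varepsilon>0$ be a small constant and put $s=\min\{\beta,\lfloor\varepsilon\sqrt{N/\log N}\rfloor\}$. By the prime number theorem, the interval from $N/(2s)$ to $(N-1)/s$ contains $\Omega(N/(s\log N))$ primes. If $\varepsilon$ is small enough, there are at least $s$ of them and each is at least $\sqrt{N}$. Applying Example \ref{unary_cycles} to $s$ of these primes gives $D(N,\beta)\geq N^{s/2}$, as required.
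\end{proof}

For fixed $\beta\geq 2$, Example \ref{unary_cycles} and Theorem \ref{main_sparse} place $D(N,\beta)$ between constant multiples of $N^{\beta}$ and $N^{\beta+1}$. We do not know whether the factor of $N$ lost in Lemma \ref{pruning} is needed.

\subsection{An algorithmic consequence}

\begin{corollary}
Given NFAs with at most $N$ states and first Betti number at most $\beta$, where $N\geq 2$ and $\beta\geq 1$, one can compute their minimal deterministic automata in time $N^{O(\beta)}$ times a polynomial in $|\Sigma|$. Universality, cofiniteness, inclusion and equivalence can be decided within the same bound.
\end{corollary}

\begin{proof}
By Lemma \ref{pruning} and Theorem \ref{main_graphs}, the subset construction stops after producing $N^{O(\beta)}$ subsets. For deterministic automata, each of the listed tasks takes polynomial time.
\end{proof}

\end{document}
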